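# The grazing limit of the fuzzy Boltzmann equation for Coulomb and very soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Golubkov and He derived the fuzzy Landau equation from the non-cutoff fuzzy Boltzmann equation for kinetic exponents $\gamma\in[-2,1]$. We extend the derivation to $-2-\nu\le\gamma\le2$, where $\nu\in(0,2)$ is the order of the angular singularity. For screened kernels we reach $\gamma=-4$ in dimensions $d\ge3$, and we cover Debye-screened Coulomb scattering. No angular singularity is needed when $\gamma\ge-2$. For $\gamma\ge-d$ the solutions we construct converge strongly in $L^1$, uniformly in time. The threshold $\gamma+\nu=-2$ is optimal for the underlying estimate when $d\ge3$.

## 1. Introduction

### 1.1 The equations

Let $d\ge2$, $T>0$ and $\mathcal T=\partial_t+v\cdot\nabla_x$. For $v,v_*\in\mathbb R^d$ and $\sigma\in S^{d-1}$ put
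$$z=v-v_*,\quad r=|z|,\quad \cos\theta=\sigma\cdot z/r,\quad h=\tfrac12(r\sigma-z),\quad v'=v+h,\quad v_*'=v_*-h.$$
Write $f=f(x,v)$, $f_*=f(x_*,v_*)$, $f'=f(x,v')$, $f'_*=f(x_*,v_*')$, $F=ff_*$ and $F'=f'f'_*$. Let $\Pi$ be the projection onto $z^\perp$, let $\nabla_0=\nabla_v-\nabla_{v_*}$, and let $d\eta=dx\,dv\,dx_*dv_*$.

As in [DGH], collision kernels $B(r,\theta)\ge0$ vanish for $\theta>\pi/2$. Given an even spatial kernel $\kappa$, put $d\mu=\kappa(x-x_*)B\,d\sigma\,d\eta$. The fuzzy Boltzmann equation $\mathcal Tf=Q(f)$ and its entropy dissipation are defined by
$$\langle Q(f),\phi\rangle=-\frac12\int(F'-F)(\phi'-\phi)\,d\mu,\qquad D(f)=\frac14\int(F'-F)\log\frac{F'}F\,d\mu .$$
For the fuzzy Landau equation $\mathcal Tf=Q_L(f)$ with kinetic kernel $A(r)$, they are
$$\langle Q_L(f),\phi\rangle=-\int\kappa A\,\Pi\nabla_0F\cdot\nabla_v\phi\,d\eta,\qquad D_L(f)=2\int\kappa A\,|\Pi\nabla_0\sqrt F|^2d\eta .$$

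An *H-solution* of either equation is a weakly continuous curve of probability densities with bounded second moments, bounded entropy $H(f)=\int f\log f$ and time-integrable dissipation. It must satisfy the equation against all $\phi\in C_c^\infty([0,T]\times\mathbb R^{2d})$, with an absolutely convergent collision integral. The *entropy inequality* is $H(f(t))+\int_0^tD\le H(f(0))$.

### 1.2 Previous results

The best result I know on the fuzzy grazing limit is the main theorem of Duong, Golubkov and He [DGH]. It concerns $B_\varepsilon=A_0(r)b_\varepsilon(\theta)$ with
$$\sin^{d-2}\theta\;b_\varepsilon(\theta)=(\pi/\varepsilon)^3\beta(\pi\theta/\varepsilon),\qquad \operatorname{supp}\beta\subset[0,\pi/2],\qquad\int\theta^2b_\varepsilon\,d\sigma=8(d-1).\tag{1.1}$$
It assumes $\beta\ge c\,\theta^{-1-\nu}$ with $0<\nu<2$, and convergence of the initial entropies. The kinetic factor is $A_0=r^\gamma$ with $\gamma\in[-2,1]$ ($\gamma>-2$ if $d=2$), or a regular kernel $A_0\asymp\langle r\rangle^\gamma$ with $\gamma\le1$. The conclusion is that, along a subsequence, $\sqrt{f_\varepsilon(t)}\to\sqrt{f(t)}$ in $L^2_{\rm loc}$, where $f$ is an H-solution of the fuzzy Landau equation.

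The homogeneous equations can be treated for $\gamma<-2$ [V, CDW] because $\nabla\phi(v)-\nabla\phi(v_*)=O(r)$. This cancellation is lost when the particles are at different positions, and [DGH] explains that its approach therefore stops at $\gamma=-2$. The later variational theory in [DH2] concerns regular kernels. For local collisions, Alexandre and Villani [AV] treat Coulomb interactions, but obtain only renormalised solutions with a defect measure.

For the fuzzy Landau equation itself, H-solutions are constructed in [DH1] for $-\min(d,4)<\gamma\le1$. Smooth solutions are constructed in [GGPTZ] for $d=3$ and $-\sqrt8<\gamma\le0$. Both ranges exclude the Coulomb case $d=3$, $\gamma=-3$.

### 1.3 Results

Our assumption on the spatial kernels is that of [DGH].

**(K0)** The $\kappa_n$ are even, $0\le\kappa_n\le C$, $\kappa_n\to\kappa$ a.e., and $\kappa_n\ge c_R>0$ on each ball $\{|x|\le R\}$.

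Let $\varepsilon=\varepsilon_n\to0$ with $\varepsilon\le1/2$. We consider four families of collision kernels.

- **(a)** $B_n=A_0(r)b_n(\theta)$, where $b_n$ is *any* sequence with $\int\theta^2b_n\,d\sigma=8(d-1)$ and $\int\theta^3b_n\,d\sigma\to0$. Either $A_0=r^\gamma$ with $-2\le\gamma\le2$, or $A_0\asymp\langle r\rangle^\gamma$ with $\gamma\le2$ and $|A_0(sr)-A_0(r)|\le C(s-1)\langle r\rangle^2$ for $1\le s\le\sqrt2$.
- **(b)** $B_n=r^\gamma b_\varepsilon$, with (1.1), $\beta\ge c\,\theta^{-1-\nu}$, $0<\nu<2$ and $-2-\nu\le\gamma<-2$.
- **(c)** $B_n=\max(r,\varepsilon)^\gamma b_\varepsilon$, with (1.1), *any* profile $\beta$, and $-4\le\gamma<-2$ ($\gamma>-4$ if $d=2$).
- **(d)** The Debye-screened Rutherford kernel, with $d=3$ and $\gamma=-3$:
$$B_n=\frac1{2\pi|\log\varepsilon|}\,\frac{r}{(r^2\sin^2(\theta/2)+\varepsilon^2)^2},\qquad\theta\le\pi/2 .$$

Put $A=r^2A_0$ in case (a), and $A=r^{2+\gamma}$ otherwise. With $\bar q=2+\max(\gamma,0)$, let
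$$\mathcal E(f)=\int(|x|^2+|v|^{\bar q}+|\log f|)f .$$
The natural uniform bound on a sequence of solutions is
$$\sup_n\Big(\sup_{t\le T}\mathcal E(f_n(t))+\int_0^TD_n(f_n)\,dt\Big)<\infty.\tag{U}$$

**Theorem 1.** *Assume (K0) and one of (a)–(d). Let $f_{0,n}\rightharpoonup f_0$ be probability densities with $\sup_n\mathcal E(f_{0,n})<\infty$. If $\gamma=0$, assume also*
$$\lim_{R\to\infty}\sup_n\int_{|v|>R}|v|^2f_{0,n}=0.\tag{1.2}$$

1. *The fuzzy Boltzmann equations have H-solutions $f_n$ with data $f_{0,n}$ that satisfy (U) and the entropy inequality.*
2. *Every sequence of H-solutions with these data satisfying (U) has a subsequence converging to an H-solution $f$ of the fuzzy Landau equation with datum $f_0$. The convergence is weak in $L^1$ for every $t$, and strong in $L^p(0,T;L^1)$ for every $p<\infty$.*
3. *In cases (b) and (c), assume $\gamma\ge-d$. For the solutions constructed in part 1, the subsequence can be chosen so that*
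$$\sup_{t_1\le t\le T}\|f_n(t)-f(t)\|_{L^1(\mathbb R^{2d})}\to0\qquad\text{for every }t_1>0.\tag{1.3}$$
*One may take $t_1=0$ if $f_{0,n}\to f_0$ in $L^1$, and in particular if $H(f_{0,n})\to H(f_0)$.*

The following points are new.

- **Very soft potentials.** In $d=3$, cases (a) and (b) contain all inverse power laws, since these have $\gamma+\nu>-1$. Case (d) is the Coulomb case.
- **Other kernels.** Cut-off kernels, general grazing sequences, exponents $\gamma\in(1,2]$ and the case $d=2$, $\gamma=-2$ are allowed.
- **Convergence.** In part 3 it is global in phase space and uniform in time. For positive times it does not require convergence of the initial entropies.
- **Existence.** The fuzzy Landau equation has H-solutions for all $\gamma\in[-4,2]$ ($\gamma>-4$ if $d=2$), including Coulomb interactions.

Condition (1.2) does not appear in [DGH], but Section 10 shows that it cannot be omitted when $\gamma=0$. For arbitrary H-solutions, and in cases (b) and (c) with $\gamma<-d$, we claim strong convergence only in the sense of part 2.

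Theorem 1 follows from a result for general kernels. Define
$$A_n(r)=\frac1{2(d-1)}\int|h|^2B_n\,d\sigma .$$
Fix $a\in[0,2]$ with $a<d$, fix $q\in[0,4]$, and put $\bar q=\max(q,2)$. We assume the following for some $\ell_n\in[0,1]$, with constants independent of $n$.

**(K1)** $A_n(r)\le C\max(r,\ell_n)^{-a}$ for $r\le1$, and $A_n(r)\le Cr^q$ for $r\ge1$. If $q\ge2$, also $A_n(r)\le Cr^2$ for $r\le1$.

**(K2)** For every $R$, $B_n(r,\theta)\ge c_Rb_n(\theta)$ on $1/R\le r\le R$, where $b_n\ge0$ satisfies
$$\psi_n(s):=\int b_n\min(1,s^2\theta^2)\,d\sigma\ge cs^a\qquad\text{for }1\le s\le1/\ell_n .$$

**(K3)** For a.e. $r$, $A_n(r)\to A(r)$ and $\int|h|^3B_n\,d\sigma\to0$.

Put $\tilde B(r,\theta)=\cos^{-d}(\theta/2)\,B(r/\cos(\theta/2),\theta)$. We say that $B$ has *finite rate* if $\sup_r\int(B+\tilde B)\,d\sigma<\infty$. For such kernels we use one more condition.

**(K4)** The quantities $A_n/r$, $\int(B_n-\tilde B_n)\,d\sigma$ and $r^2\int\theta^2\tilde B_n\,d\sigma$ are at most $CW(r)$, where $W(r)=r^{1-d}+r^{\bar q}$.

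We say that solutions $f_n$ are *obtained by truncation* if there are finite-rate kernels $B_{n,j}\uparrow B_n$ with two properties. They satisfy (K1), (K2) and (K4) uniformly in $(n,j)$. Their solutions $f_{n,j}$ with datum $f_n(0)$ satisfy $f_{n,j}(t)\rightharpoonup f_n(t)$ for every $t$.

**Theorem 2.** *Assume (K0)–(K3). Let $f_n$ be H-solutions satisfying (U), and (1.2) if $q=2$. Along a subsequence the following hold.*

1. *$f_n(t)\rightharpoonup f(t)$ in $L^1$ for every $t$, and $f_n\to f$ in $L^p(0,T;L^1)$ for $p<\infty$.*
2. *$f$ is an H-solution of the fuzzy Landau equation, and $\nabla_v\sqrt f\in L^2(0,T;L^2_{\rm loc})$.*
3. *If $G:[0,\infty)^2\to[0,\infty]$ is Borel and 1-homogeneous, with $G(1+u,1)/u^2\to1$ as $u\to0$, then*
$$\int_0^tD_L(f)\le\liminf_n\frac14\int_0^t\!\!\int G(F_n',F_n)\,d\mu_n .$$
4. *If the $f_n$ are obtained by truncation, then (1.3) holds. One may take $t_1=0$ if the initial data converge in $L^1$.*

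By part 3, the entropy inequality passes to the limit when the initial entropies converge. Part 3 also applies to $G(s,t)=2\Psi^*(\log(s/t))\Theta(s,t)$ for every dissipation pair $(\Psi^*,\Theta)$ of [DGH]. This removes their extra condition $(\log\Psi^*)'(s)\le\frac12\coth(s/4)$.

The main idea is to replace the missing cancellation by regularity. Collisions with the bulk of the gas regularise $\sqrt f$ in $v$, by the method of [ADVW]. Hardy's inequality then controls the collisions with small relative velocity. At the Landau level, regularity from dissipation is used in a related way in [D] and [DH1].

## 2. Elementary facts

The measure $\mu$ is invariant under exchange of the two particles. It is also invariant under the involution $(v,v_*,\sigma)\mapsto(v',v_*',z/r)$, which preserves $r$ and $\theta$, exchanges $F$ and $F'$, and sends $h$ to $-h$.

We have $D(f)\ge\int(\sqrt{F'}-\sqrt F)^2d\mu$. If $Y^2$ is invariant under the involution, Cauchy–Schwarz therefore gives
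$$\int|F'-F||Y|\,d\mu\le2D(f)^{1/2}\Big(\int FY^2d\mu\Big)^{1/2}.\tag{2.1}$$

Write $\sigma=\cos\theta\,z/r+\sin\theta\,p$ with $p\perp z$. Integrals in $\sigma$ are always taken first over $p$. Symmetrisations are justified by restricting to $\theta\ge\theta_0$ and letting $\theta_0\to0$. Since $|h|=r\sin(\theta/2)$, averaging over $p$ gives
$$\int hB_n\,d\sigma=-2(d-1)A_n\frac z{r^2},\qquad\int h\otimes h\,B_n\,d\sigma=2A_n\Pi+O\Big(\frac1r\int|h|^3B_n\,d\sigma\Big).\tag{2.2}$$

Since $|v'-v_*|=r\cos(\theta/2)$, polar coordinates give the change of variables in the cancellation lemma of [ADVW]:
$$\iint B\,u(v')\,d\sigma\,dv=\iint\tilde B\,u(v)\,d\sigma\,dv.\tag{2.3}$$
The same formula holds with $v_*',v_*$ in place of $v',v$.

By (K1) and (K2), $c\le\int\theta^2b_n\,d\sigma\le C$. Under (K3) we also have $\int\theta^3b_n\,d\sigma\to0$. As $\min(1,y^2)\ge y^2-y^3$, it follows that
$$\liminf_n\psi_n(s)\ge cs^2\qquad\text{for every }s>0.\tag{2.4}$$

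Finally, a family of densities on which $\mathcal E$ is bounded is tight and equi-integrable.

## 3. Small relative velocities

In this section we assume (K0)–(K2), and $f$ is a probability density with $\mathcal E(f)\le C_0$. Constants may depend on $C_0$, but not on $n$ or $f$. A hat denotes the Fourier transform in $v$.

**Lemma 3.** *For $\chi\in C_c^\infty(\mathbb R^{2d})$,*
$$\iint\big(1+\psi_n(|\xi|)\big)\big|\widehat{\chi\sqrt f}(x,\xi)\big|^2d\xi\,dx\le C_\chi\big(1+D_n(f)\big).$$

*Proof.* We use the following inequality [ADVW, Corollary 3]. For $0\le m\in L^1(\mathbb R^d)$ and real $u\in L^2(\mathbb R^d)$,
$$\iiint b(\theta)\,m(v_*)(u'-u)^2d\sigma\,dv\,dv_*\ge c_d\int|\hat u(\xi)|^2\int b(\theta_\xi)\big(\hat m(0)-|\hat m(\xi^-)|\big)d\sigma\,d\xi.\tag{3.1}$$
Here $\theta_\xi$ is the angle between $\xi$ and $\sigma$, and $\xi^-=(\xi-|\xi|\sigma)/2$ has length $|\xi|\sin(\theta_\xi/2)$.

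By monotone convergence it suffices to treat $b=\min(b_n,k)$, with constants independent of $k$.

Choose a ball $U=\{|\cdot|\le R\}$ with $\operatorname{supp}\chi\subset U\times U$ and $\int_{U\times U}f\ge3/4$. Then choose $\delta>0$ so that $f$ has mass at most $1/4$ on $U\times\{|v-v_0|\le3\delta\}$ for every $v_0$. Both choices are uniform in $f$. By a partition of unity, we may assume that $\chi$ vanishes unless $|v-v_0|\le\delta$. Put
$$m(v_*)=\mathbf 1_{\{v_*\in U,\ |v_*-v_0|>3\delta\}}\int_Uf(x_*,v_*)\,dx_*,\qquad\text{so that }\int m\ge\tfrac12 .$$

Take $\omega\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on $[2\delta,2R]$. Then $d\bar\mu=\kappa_n\omega(r)b\,d\sigma\,d\eta\le C\,d\mu_n$. With $g=\sqrt f$,
$$(g'g_*'-gg_*)^2=\tfrac14(g'-g)^2(g_*'+g_*)^2+\tfrac14(g'+g)^2(g_*'-g_*)^2+\tfrac12(f'-f)(f_*'-f_*).$$
By symmetry and (2.3), the integral of the last term is
$$-\int f(f_*'-f_*)\,d\bar\mu=-\int\kappa_nF\int b\,\Big(\frac{\omega(r/\cos(\theta/2))}{\cos^d(\theta/2)}-\omega(r)\Big)d\sigma\,d\eta .$$
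The bracket is $O(\theta^2)$, so this integral is bounded. Hence
$$\int f_*(g'-g)^2d\bar\mu\le C(1+D_n(f)).\tag{3.2}$$

For $u=\chi g$ we have $(u'-u)^2\le2\chi^2(g'-g)^2+2f'(\chi'-\chi)^2$. Multiply by $b\,m(v_*)$ and integrate in $(\sigma,v,v_*,x)$. In the first term $2\delta\le r\le2R$, so (K0) and (3.2) bound it. In the second term $r\le2\sqrt2R$, so $(\chi'-\chi)^2\le C\theta^2$, and (2.3) bounds it by a constant. Thus the left side of (3.1), integrated in $x$, is at most $C(1+D_n(f))$.

It remains to bound the right side from below. For a suitable phase $\vartheta$,
$$\hat m(0)-|\hat m(\xi)|=\int m(v)\big(1-\cos(v\cdot\xi+\vartheta)\big)dv .$$
The subset of $U$ where the bracket is at most $\alpha^2\min(1,|\xi|^2)$ is a union of slabs of total measure at most $C_R\alpha$. For a small fixed $\alpha$, equi-integrability shows that $m$ has mass at most $1/4$ there. Therefore $\hat m(0)-|\hat m(\xi)|\ge c\min(1,|\xi|^2)$. Inserting this in (3.1) proves the lemma. ∎

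**Lemma 4.** *For compact $K\subset\mathbb R^{2d}$ and $0<\delta\le1/2$,*
$$\int_{\{(x,v)\in K,\ r\le\delta\}}A_nF\,d\eta\le\frac{C_K}{|\log\delta|}\big(1+D_n(f)\big).$$

*Proof.* Hardy's inequality states that $\int|v|^{-a}|u|^2\le C\int|\xi|^a|\hat u|^2$ for $0\le a<d$ [BCD, Theorem 2.57]. Apply it to the part of $u$ with frequencies $|\xi|\le1/\ell_n$. For the remaining part use $A_n\le C\ell_n^{-a}$. Since $\psi_n$ is nondecreasing, (K2) gives, uniformly in $v_*$,
$$\int_{r\le1}A_n|u(v)|^2dv\le C\int\min(|\xi|,1/\ell_n)^a|\hat u|^2\le C\int\big(1+\psi_n(|\xi|)\big)|\hat u|^2 .$$
By Lemma 3,
$$\sup_{v_*}\int_{K\cap\{r\le1\}}A_nf\,dx\,dv\le C_K(1+D_n(f)).\tag{3.3}$$

For $M>1$, split $f_*$ into its part on $\{f_*\le M,\ |x_*|\le M\}$ and the rest. The first part contributes at most $CM^{d+1}\delta^{d-a}$. The rest has mass at most $C/\log M$, so by (3.3) it contributes at most $C_K(1+D_n(f))/\log M$. Take $M=\delta^{-(d-a)/(2d+2)}$. ∎

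Let $\phi$ be smooth and supported in $K$. Then $|\phi'-\phi|\le\|\nabla_v\phi\|_\infty|h|$. For $r\le1$, this difference vanishes unless $(x,v)$ is within distance $1$ of $K$. So (2.1), Lemma 4 and the moment bound give
$$\begin{aligned}\int_{r\le\delta}|F'-F||\phi'-\phi|\,d\mu_n&\le C_K\|\nabla_v\phi\|_\infty\frac{1+D_n(f)}{|\log\delta|^{1/2}},\\ \int_{r>\delta}|F'-F||\phi'-\phi|\,d\mu_n&\le C_\delta\|\nabla_v\phi\|_\infty D_n(f)^{1/2}.\end{aligned}\tag{3.4}$$
In particular,
$$|\langle Q_n(f),\phi\rangle|\le C_K\|\nabla_v\phi\|_\infty\big(1+D_n(f)\big).\tag{3.5}$$
These bounds are at most linear in $D_n$, so they can be integrated in time.

## 4. Large relative velocities

**Lemma 5.** *Assume (K0), (K1) and (U), and (1.2) if $q=2$. For every test function $\phi$,*
$$\lim_{R\to\infty}\sup_n\int_0^T\!\!\int_{r\ge R}|F_n'-F_n||\phi'-\phi|\,d\mu_n\,dt=0 .$$

*Proof.* By (2.1), it suffices to prove this with the integrand $F_n(\phi'-\phi)^2$. If $q<2$, that integral is $O(R^{q-2})$.

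Let $q\ge2$. Then $\int\theta^2B_n\,d\sigma\le C\langle r\rangle^{q-2}$, and (1.2) holds, by (U) if $q>2$. We use a Povzner-type argument. Put $e=|v|^2$ and $e_*=|v_*|^2$. Then
$$|v'|^2=e+\Delta+Z,\qquad|v_*'|^2=e_*-\Delta-Z,\qquad\Delta=\sin^2(\theta/2)(e_*-e).$$
Here $Z=\frac12r\sin\theta\,(v+v_*)\cdot p$ has mean zero in $p$, and $Z^2\le\theta^2ee_*$. Hence the $p$-average of $\Phi(|v'|^2)+\Phi(|v_*'|^2)-\Phi(e)-\Phi(e_*)$ equals
$$\Gamma+O(\|\Phi''\|_\infty\theta^2ee_*),\qquad\Gamma=\Phi(e+\Delta)+\Phi(e_*-\Delta)-\Phi(e)-\Phi(e_*).\tag{4.1}$$
We have $\Gamma\ge0$ for concave $\Phi$, and $\Gamma\le0$ for convex $\Phi$.

Take $\Phi_L(e)=L\Phi_1(e/L)$, where $\Phi_1$ is smooth, concave and nondecreasing, equal to $e$ on $[0,2]$ and constant on $[3,\infty)$. We may test the equation with $\Phi_L(|v|^2)$: subtract a constant, and remove a cut-off in $x$ using (2.1). This gives
$$\int\Phi_L(|v|^2)\big(f_n(t)-f_n(0)\big)=\frac12\int_0^t\!\!\int F_n\Gamma\,d\mu_n+O(1/L).$$
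Since $0\le\Gamma\le|\Delta|$, dominated convergence as $L\to\infty$ shows that each $f_n$ conserves energy.

If $e\le L$ and $e_*\ge6L$, then $e_*-\Delta\ge3L$ and $\Delta\ge|h|^2/3$. Thus $\Gamma\ge\frac13\min(|h|^2,L)$ there, and
$$\frac16\int_0^T\!\!\int_{e\le L,\ e_*\ge6L}F_n\min(|h|^2,L)\,d\mu_n\le\int\Phi_L(|v|^2)\big(f_n(T)-f_n(0)\big)+\frac CL.\tag{4.2}$$
By conservation of energy, the right side is at most $\int_{e\ge2L}e\,f_n(0)+C/L$. This tends to zero uniformly in $n$.

Now let $L$ be so large that $\phi$ vanishes for $|v|\ge\sqrt L/2$, and consider $r\ge4\sqrt L$.

- If $e\le L$, then $e_*\ge6L$. Since $(\phi'-\phi)^2\le C\min(|h|^2,1)$, (4.2) controls this region.
- If $e>L$, then $\phi'\ne\phi$ forces $|h|\ge\sqrt L/2$. So $(\phi'-\phi)^2\le C|h|^2/L$, and this region contributes $O(1/L)$. ∎

## 5. Compactness: Theorem 2, part 1

### 5.1 Weak compactness

By (3.4) and (U), for $\phi\in C_c^\infty(\mathbb R^{2d})$,
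$$\Big|\int\phi\,(f_n(t)-f_n(s))\Big|\le C|t-s|+C|\log\delta|^{-1/2}+C_\delta|t-s|^{1/2}.$$
These functions of time are therefore equicontinuous. The Arzelà–Ascoli and Dunford–Pettis theorems give a subsequence with $f_n(t)\rightharpoonup f(t)$ in $L^1$ for every $t$. The limit is weakly continuous, and $\mathcal E(f(t))$ is bounded.

The tensor products also converge: $F_n(t)\rightharpoonup F(t)$ in $L^1(\mathbb R^{4d})$. By Egorov's theorem,
$$\iint F_nm_n\,d\eta\,dt\to\iint Fm\,d\eta\,dt\quad\text{if }m_n\to m\text{ a.e. and }\sup_n\|m_n\|_\infty<\infty.\tag{5.1}$$
We have not yet used (K3).

### 5.2 An averaging lemma

The next lemma is a variant of the velocity averaging method of [GLPS]; see [AM] for related results in $L^1$. We use doubly exponential frequency blocks, so that an $L\log L$ bound suffices.

Put $\|\phi\|_*=\|\phi\|_\infty+\|\nabla_v\phi\|_\infty+\|\nabla_v^2\phi\|_\infty$. Let $\mathcal R_\lambda$ be convolution in $v$ with $\lambda^{-d}\rho(\cdot/\lambda)$, where $\rho$ is an even smooth probability density supported in the unit ball. Let $P_N$ be the Fourier multiplier $p_0(k/N)$ in $x$, where $p_0\in C_c^\infty$ is even and equals $1$ on the unit ball.

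**Lemma 6.** *Let $u\ge0$ have compact support in $\mathbb R^{1+2d}$. Suppose that $\int u(1+\log^+u)\le m$ and $|\int u\,\mathcal T\phi|\le m\|\phi\|_*$ for all smooth $\phi$. Then for $N\ge2$ and every measurable set $E$,*
$$\|(1-P_N)\mathcal R_\lambda u\|_{L^1(E)}\le C_\lambda\frac{m+|E|}{\log N}.$$
*The constant does not depend on the support of $u$.*

*Proof.* Put $N_j=N^{(5/4)^j}$ and $S_j=(P_{N_{j+1}}-P_{N_j})\mathcal R_\lambda$. Then $(1-P_N)\mathcal R_\lambda u=\sum_{j\ge0}S_ju$ in $L^1$. Fix $j$, put $s=N_j^{-7/8}$, and define
$$\mathcal Au(t,x,v)=\frac1s\int_0^su(t-y,x-yv,v)\,dy .$$
With $M=N_j^{1/16}$, split
$$u=(u-\mathcal Au)+\mathcal A(u-M)_++\mathcal A\min(u,M).$$

*First term.* For a test function with $|\phi|\le1$, we have $\int\phi\,S_j(u-\mathcal Au)=-\int u\,\mathcal T\phi_1$, where
$$\phi_1(t,x,v)=\int_0^s(1-y/s)(S_j\phi)(t+y,x+yv,v)\,dy .$$
Now $\|\phi_1\|_*\le Cs(1+sN_{j+1})^2\le CN_j^{-1/8}$. Hence $\|S_j(u-\mathcal Au)\|_1\le CmN_j^{-1/8}$.

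*Second term.* The operators $S_j\mathcal A$ are uniformly bounded on $L^1$, and $\|(u-M)_+\|_1\le16m/\log N_j$.

*Third term.* In the Fourier variables $(\tau,k)$ dual to $(t,x)$, the symbol of $\mathcal A$ has modulus at most $\min(1,2/(s|\tau+v\cdot k|))$. The integral of its square over any ball of radius $\lambda$ in $v$ is at most $C/(s|k|)$. The symbol of $S_j$ vanishes for $|k|\le N_j$. Cauchy–Schwarz in the velocity convolution and Plancherel's theorem give
$$\|S_j\mathcal A\min(u,M)\|_2^2\le\frac{CMm}{sN_j}=CmN_j^{-1/16}.$$

Together these bounds give $\|S_ju\|_{L^1(E)}\le C(m+|E|)/\log N_j$. Finally, $\sum_j1/\log N_j=5/\log N$. ∎

### 5.3 Strong compactness

Let $u_n=\zeta(t)\chi^2f_n$, with $\zeta\in C_c^\infty((0,T);[0,1])$ and $\chi\in C_c^\infty(\mathbb R^{2d})$. By Lemma 3, translating $\chi\sqrt{f_n}$ in $v$ by at most $\lambda$ changes it by at most
$$C\lambda^2s^2+C/\psi_n(s)$$
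in squared $L^2_{t,x,v}$ norm, for any $s>0$. Take $s=\lambda^{-1/2}$. By (2.4) and Cauchy–Schwarz,
$$\limsup_n\|u_n-\mathcal R_\lambda u_n\|_1\le C\lambda^{1/2}.$$

By (3.5) and (U), Lemma 6 applies to $u_n$ with $m$ independent of $n$. For fixed $N$ and $\lambda$, the functions $P_N\mathcal R_\lambda u_n$ converge pointwise and boundedly, by weak convergence at each time. Letting $n\to\infty$, then $N\to\infty$, then $\lambda\to0$ shows that $u_n$ is Cauchy in $L^1$.

By tightness, $f_n\to f$ in $L^1((0,T)\times\mathbb R^{2d})$, and hence in $L^p(0,T;L^1)$. After a further extraction, the convergence holds a.e., and in $L^1(\mathbb R^{2d})$ for a.e. $t$.

## 6. The limit equation: Theorem 2, parts 2 and 3

Lemma 3, (2.4) and Fatou's lemma give $\nabla_v\sqrt f\in L^2(0,T;L^2_{\rm loc})$. Below, $\iint$ includes integration over a time interval $[0,t]$.

Let $\Xi\in C_c^\infty([0,T]\times\{r>0\};\mathbb R^d)$ be a function of $(t,x,x_*,v,v_*)$. Let $\Xi'$ be its value at $(t,x,x_*,v',v_*')$, and put $Y=\frac12h\cdot(\Xi+\Xi')$. The involution sends $Y$ to $-Y$, so $\iint(F_n'-F_n)Y\,d\mu_n=-2\iint F_nY\,d\mu_n$. Moreover,
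$$2Y=2h\cdot\Xi+h\otimes h:\nabla_0\Xi+O(|h|^3).$$
By (2.2) and (K3), we have a.e. and boundedly
$$\int YB_n\,d\sigma\to A\Big(\Pi:\nabla_0\Xi-2(d-1)\frac{z\cdot\Xi}{r^2}\Big)=A\,\nabla_0\cdot(\Pi\Xi).$$
Apply (5.1) and integrate by parts. No regularity of $A$ is needed, because $\Pi\nabla_0$ is tangent to the level sets of $r$. We obtain
$$\iint(F_n'-F_n)Y\,d\mu_n\to2\iint\kappa A\,\Pi\nabla_0F\cdot\Xi\,d\eta.\tag{6.1}$$
In the same way,
$$\iint F_nY^2d\mu_n\to2\iint\kappa AF|\Pi\Xi|^2d\eta,\qquad\iint(F_n+F_n')|Y|^3d\mu_n\to0.\tag{6.2}$$

**Proof of part 3.** Given $\alpha\in(0,1)$, choose $c>0$ so small that on $\{|F_n'-F_n|\le cF_n\}$,
$$G(F_n',F_n)\ge(1-\alpha)\frac{(F_n'-F_n)^2}{F_n}\ge(1-\alpha)\big(2(F_n'-F_n)Y-F_nY^2\big),$$
with the convention $0/0=0$. On the complementary set $E_n$ we have $F_n+F_n'\le C_c(\sqrt{F_n'}-\sqrt{F_n})^2$. By (U), Hölder's inequality and (6.2),
$$\iint_{E_n}|F_n'-F_n||Y|\,d\mu_n\le C\Big(\iint(F_n+F_n')|Y|^3d\mu_n\Big)^{1/3}\to0 .$$
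Using (6.1) and (6.2), and letting $\alpha\to0$, we get
$$\liminf_n\frac14\iint G(F_n',F_n)\,d\mu_n\ge\iint\kappa A\Big(\Pi\nabla_0F\cdot\Xi-\frac12F|\Pi\Xi|^2\Big)d\eta .$$
Let $\Xi$ tend to $\mathbf 1_E\nabla_0F/F$ in $L^2(\kappa AF\,d\eta\,dt)$, with $E\subset\{r>0\}$ compact. Then let $E$ exhaust $\{r>0\}$. The right side tends to $\int_0^tD_L(f)$. ∎

**Proof of part 2.** Part 3 with $G(s,t)=(s-t)\log(s/t)$ gives $\int_0^TD_L(f)<\infty$. Lemma 4, the moment bound and Fatou's lemma give $\iint_{(x,v)\in K}AF<\infty$ for compact $K$. So the Landau collision integral converges absolutely, by Cauchy–Schwarz.

Let $\omega(r,x_*)\in[0,1]$ be smooth, compactly supported in $(0,\infty)\times\mathbb R^d$, and equal to $1$ on $\{\delta\le r\le1/\delta,\ |x_*|\le R\}$. For $\Xi=\omega\nabla_v\phi$ we have $\omega(\phi'-\phi)=Y+O(\omega|h|^3)$. Thus (6.1) and (K3) give
$$-\frac12\iint\omega(F_n'-F_n)(\phi'-\phi)\,d\mu_n\to-\iint\omega\kappa A\,\Pi\nabla_0F\cdot\nabla_v\phi\,d\eta .$$

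The rest of the Boltzmann integral is small, uniformly in $n$. The regions $r<\delta$ and $r>1/\delta$ are controlled by (3.4) and Lemma 5. By (2.1), the region $\delta\le r\le1/\delta$, $|x_*|>R$ contributes at most $C_\delta/R$.

Let $R\to\infty$ and then $\delta\to0$. This proves convergence of the collision term. The linear terms converge by part 1. ∎

## 7. Kernels of finite rate

**Lemma 7.** *Let $B$ have finite rate and satisfy (K1). Each probability density $f_0$ with $\mathcal E(f_0)<\infty$ is the datum of a unique H-solution. This solution is absolutely continuous along a.e. characteristic and satisfies the entropy inequality. It obeys the bound (U) with a constant depending only on $\mathcal E(f_0)$, $T$, $\sup\kappa$ and the constants in (K1).*

*Proof.* The existence argument is classical; compare [EH]. The operator $Q$ comes from a bounded bilinear map on $L^1$. Also $\|Q(f)\|_X\le C\|f\|_1\|f\|_X$, where $X$ is $L^1$ with weight $|x|^2+\langle v\rangle^{\bar q}$. Picard iteration along characteristics gives a unique global nonnegative solution in $X$. It conserves mass and energy and depends continuously on $f_0$ in $L^1$. The identity $\frac d{dt}\int|x|^2f=2\int x\cdot v\,f$ controls the spatial moment.

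Suppose first that $ce^{-|x|^2-|v|^2}\le f_0\le C$. By (2.3), the gain term is at most $C\|f\|_\infty$, and the loss term is at most $Cf$. Hence $|\log f|\le C(1+|x|^2+|v|^2)$ on $[0,T]$, which justifies the identity $\frac d{dt}H=-D$. For general $f_0$, approximate in $L^1$ with convergence of entropy and second moments, and use lower semicontinuity. The entropy inequality and the second moments then bound $\int f|\log f|$ and $\int_0^TD$.

It remains to bound the moment of order $q$ when $2<q\le4$. Put $m_s=\int\langle v\rangle^sf$, and repeat the computation leading to (4.1) with $\Phi(e)=(1+e)^{q/2}$. Then $\Gamma\le0$. We have $e+\Delta\ge e/2$, $e_*-\Delta\ge e_*/2$, and $(1+u)^{q/2}\le1+\frac q2u+u^2$ for $u\ge-1$. So the remainder is at most $C\theta^2ee_*(\langle v\rangle^{q-4}+\langle v_*\rangle^{q-4})$. Therefore
$$\frac d{dt}m_q\le C(m_{2q-4}m_2+m_{q-2}m_q)\le Cm_2m_q,\tag{7.1}$$
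and Gronwall's lemma applies. ∎

## 8. Convergence at every time: Theorem 2, part 4

In Steps 1–4 we assume that the $B_n$ themselves have finite rate and satisfy (K4). We will approximate $f$ by a smooth function shortly before a given time. We then show that $f_n$ stays close to the free transport of this function.

**Step 1: a one-sided inequality.** We have $\mathcal Tf_n=\mathcal L_nf_n$, where
$$\mathcal L_nu=\int\kappa_nB_n(f_{n*}'u'-f_{n*}u)\,d\sigma\,dx_*dv_* .$$
This operator is bounded on $L^1$ and satisfies $\int\mathcal L_nu=0$. Its gain part is positive, which gives Kato's inequality $\mathbf 1_{u>0}\mathcal L_nu\le\mathcal L_n(u_+)$.

Put $W_n(t,v)=\int f_{n*}W(r)\,dx_*dv_*$. Then $\int_KW_n\,dx\,dv\le C_K$ for compact $K$. By the involution, (2.2) and (K4),
$$\Big|\int\phi\,\mathcal L_nu\,dx\,dv\Big|\le C\|\phi\|_*\int|u|W_n\,dx\,dv.\tag{8.1}$$

For fixed $v$, the vectors $h$ and $v-v_*'$ are orthogonal, and their joint distribution under $B_n\,d\sigma\,dv_*$ is $O(d)$-invariant. Hence $\iint B_nf_{n*}'h\,d\sigma\,dv_*=0$. This is the symmetry of the Carleman kernel, used for example in [S]. At points where a smooth function $\varphi$ is nonnegative, (2.3) and (K4) now give
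$$\mathcal L_n\varphi=\varphi\int\kappa_nB_n(f_{n*}'-f_{n*})+\int\kappa_nB_nf_{n*}'(\varphi'-\varphi-h\cdot\nabla_v\varphi)\ge-C\|\varphi\|_*W_n .$$
Consequently, if $\varphi(t,\cdot)$ is supported in $K$, then $u_n=(\varphi-f_n)_+$ satisfies
$$\mathcal Tu_n-\mathcal L_nu_n\le|\mathcal T\varphi|+C\|\varphi\|_*\mathbf 1_KW_n.\tag{8.2}$$

**Step 2: a truncation of the limit.** Fix $\alpha>0$. Choose $M$ and a cut-off $0\le\chi\in C_c^\infty(\mathbb R^{2d})$ so that $w=\min(f,M\chi)$ satisfies $\|f(t)-w(t)\|_1\le\alpha$ for all $t$. By part 2, $\nabla_vw\in L^2((0,T)\times\mathbb R^{2d})$. Constants may now depend on $M$ and $\chi$.

Apply (8.2) with $\varphi=M\chi$. The positive part of the left side is bounded in $L^1_{t,x,v}$. Its integral equals $\int u_n(T)-\int u_n(0)$, which is also bounded. So the left side is bounded in $L^1$.

Use (8.1), let $n\to\infty$, and recall that $w=M\chi-(M\chi-f)_+$. This gives
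$$\Big|\int w\,\mathcal T\phi\Big|\le C\big(\|\phi\|_\infty+|I|\,\|\phi\|_*\big)\tag{8.3}$$
whenever $\phi$ is supported in time in an interval $I\subset(0,T)$.

**Step 3: smoothing at the kinetic scale.** Fix $t_0\in(0,T]$ and a cut-off $\chi_1\in C_c^\infty(\mathbb R^{2d};[0,1])$ equal to $1$ on $\operatorname{supp}\chi$. Let $N\ge2$ and $\Lambda\ge1$. Let $\tau<t_0/4$ be so small that $\lambda=\Lambda\sqrt\tau\le1$.

Put $I=(t_0-3\tau,t_0-2\tau)$. Take a time cut-off $\zeta$ equal to $1$ on $I$ and supported in $(t_0-4\tau,t_0-\tau)$, with $|\zeta'|\le C/\tau$. Change variables by
$$t=t_0+\tau\tilde t,\qquad x=\tau\lambda\tilde x,\qquad v=\lambda\tilde v,$$
and let $J$ be the Jacobian. The transport operator in the new variables is $\tau\mathcal T$.

Since $\tau\lambda^{-2}\le1$, (8.3) shows that $\zeta w$ satisfies the hypotheses of Lemma 6 in the new variables, with $m=C\tau/J$. The image of $I\times\operatorname{supp}\chi_1$ also has measure at most $C\tau/J$. Apply Lemma 6 with mollification scale $1$, and return to the original variables. For $g_s=\chi_1P_{N/(\tau\lambda)}\mathcal R_\lambda w(s)$ we obtain
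$$\frac1\tau\int_I\|g_s-w(s)\|_1\,ds\le\frac C{\log N}+C\Lambda\|\nabla_vw\|_{L^2(I\times\mathbb R^{2d})}.\tag{8.4}$$
The last term bounds the contribution of $w-\mathcal R_\lambda w$. The constant $C$ is independent of $N$, $\Lambda$ and $\tau$.

**Step 4: propagation.** For $s\in I$ put $\varphi(t,x,v)=g_s(x-(t-s)v,v)$. Then $\mathcal T\varphi=0$. For $s\le t\le s+4\tau$, its support lies in a fixed compact set, and $\|\varphi\|_*\le CN^2/\lambda^2$ because $w$ is bounded. Integrating (8.2) gives, for such $t\le T$,
$$\int(\varphi(t)-f_n(t))_+\le\|g_s-f_n(s)\|_1+CN^2/\Lambda^2.\tag{8.5}$$

Choose $N$ large, then $\Lambda$ large, then $\tau$ small. We can thus make both the right side of (8.4) and the last term of (8.5) smaller than $\alpha$. Pick $s\in I$ with $\|g_s-f(s)\|_1\le2\alpha$ and $f_n(s)\to f(s)$ in $L^1$. Since
$$\|f_n(t)-\varphi(t)\|_1=2\int(\varphi(t)-f_n(t))_++1-\int g_s,$$
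we have $\limsup_n\sup_t\|f_n(t)-\varphi(t)\|_1\le8\alpha$ on $[s,s+4\tau]\cap[0,T]$. By weak lower semicontinuity, also $\|f(t)-\varphi(t)\|_1\le8\alpha$.

Thus $\limsup_n\sup_t\|f_n(t)-f(t)\|_1\le16\alpha$ on a neighbourhood of $t_0$. Covering $[t_1,T]$ by finitely many such neighbourhoods proves (1.3).

If the initial data converge in $L^1$, the same argument works at $t_0=0$. Take $s=0$, replace $g_s$ by any $C_c^\infty$ function within $2\alpha$ of $f(0)$, and take $\tau$ small.

**Step 5: solutions obtained by truncation.** Suppose that $\|f_n(t_n)-f(t_n)\|_1\ge\alpha$ along a subsequence, with the times $t_n$ in the interval under consideration. Choose $j_n$ so large that:

- $\|f_{n,j_n}(t_n)-f(t_n)\|_1\ge\alpha/2$, which is possible by weak lower semicontinuity;
- $\|A_{n,j_n}-A_n\|_{L^1(1/n,n)}\le2^{-n}$;
- $f_{n,j_n}(t)$ is within $1/n$ of $f_n(t)$, in a metric for narrow convergence, at the first $n$ rational times.

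The kernels $B_{n,j_n}$ satisfy (K1)–(K4), and their solutions satisfy (U) by Lemma 7. Any limit of these solutions agrees with $f$ at rational times, hence at all times. Steps 1–4 then contradict the first condition. ∎

## 9. Proof of Theorem 1

**Conditions (K1)–(K3).** In cases (a)–(c), condition (K3) follows from $\int\sin^2(\theta/2)\,b_n\,d\sigma\to2(d-1)$ and $\int\theta^3b_n\,d\sigma\to0$. In case (a), take $a=0$, $\ell_n=1$ and $q=\max(2+\gamma,0)$.

In cases (b) and (c), take $a=-2-\gamma$ and $q=0$. By (1.1),
$$\psi_n(s)=|S^{d-2}|\int_0^{\pi/2}\beta(y)\min(\pi^2/\varepsilon^2,s^2y^2)\,dy .$$
In case (b), restricting to $y\le1/s$ gives $\psi_n(s)\ge cs^\nu\ge cs^a$ for all $s\ge1$, so we take $\ell_n=0$. In case (c), $\psi_n(s)=8(d-1)s^2$ for $s\le1/\varepsilon$, so we take $\ell_n=\varepsilon$.

In case (d), take $a=1$, $q=0$ and $\ell_n=\varepsilon$. Substituting $y=|h|$ gives
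$$A_n(r)=\frac1{r|\log\varepsilon|}\int_0^{r/\sqrt2}\frac{y^3\,dy}{(y^2+\varepsilon^2)^2}\to\frac1r,\qquad\int|h|^3B_n\,d\sigma\le\frac4{|\log\varepsilon|}.$$
The $y$-integral is at most $r^4/\varepsilon^4$ for $r\le\varepsilon$, and at most $1+\log(r/\varepsilon)$ otherwise. This proves (K1) and (K3). For (K2), take $b_n=|\log\varepsilon|^{-1}(\theta^2+\varepsilon^2)^{-2}$. Integrating over $\varepsilon/2\le\theta\le1/s$ gives
$$\psi_n(s)\ge cs^2\,\frac{\log(2/(\varepsilon s))}{|\log\varepsilon|}\ge cs\qquad(1\le s\le1/\varepsilon).$$
The last inequality need only be checked at the endpoints, because $s\log(2/(\varepsilon s))$ is concave.

**Truncations and (K4).** If $r^dB$ is nondecreasing in $r$, then
$$B\le\tilde B\le2^{d/2}B(\sqrt2r,\theta).\tag{9.1}$$
This applies in case (d). There $\int B_n\,d\sigma$ is bounded in $r$, so $B_n$ has finite rate and satisfies (K4). No truncation is needed.

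In cases (a)–(c), let $A_0$ denote the kinetic factor, and put
$$B_{n,j}=\min(A_0,j)\min(b_n,k_{n,j}).$$
Condition (K1) holds uniformly, with $\ell=1$ in case (a) and $\ell=\max(\ell_n,j^{1/\gamma})$ otherwise. Choose $k_{n,j}\uparrow\infty$ so large that the angular truncation at most halves $\psi_n$ on the compact interval $[1,1/\ell]$. Then (K2) also holds uniformly.

For power laws with $\gamma\ge-d$, screened or not, (K4) follows from (9.1). For $A_0\asymp\langle r\rangle^\gamma$, it follows from the regularity assumed in (a), which is preserved by taking $\min(A_0,j)$.

**Existence.** Fix $n$. By Lemma 7 and Section 5.1, the solutions $f_{n,j}$ converge weakly at every time, along a subsequence in $j$. Call the limit $f_n$.

Each dissipation $D_{n,i}$ is a convex, lower semicontinuous functional of $F\in L^1$, and $D_{n,i}\le D_{n,j}$ for $i\le j$. Letting $j\to\infty$ and then $i\to\infty$ gives the entropy inequality and (U) for $f_n$. By (3.4), its collision integral converges absolutely.

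The part of the collision term of $f_{n,j}$ with $\delta\le r\le1/\delta$ equals
$$\iint_{\delta\le r\le1/\delta}\kappa_nF_{n,j}\Big(\int B_{n,j}(\phi'-\phi)\,d\sigma\Big)d\eta\,dt .$$
The $p$-average of $\phi'-\phi$ is $O(\theta^2)$ there, so the inner integral converges boundedly and (5.1) applies. The other parts are uniformly small by (3.4) and Lemma 5. Thus $f_n$ is an H-solution, which proves part 1.

**Convergence.** Parts 2 and 3 now follow from Theorem 2. For the last assertion of part 3, Pinsker's inequality gives
$$\tfrac14\|f_{0,n}-f_0\|_1^2\le H(f_{0,n})+H(f_0)-2H\big(\tfrac12(f_{0,n}+f_0)\big).$$
If $H(f_{0,n})\to H(f_0)$, the right side tends to zero by lower semicontinuity of $H$. ∎

## 10. Optimality

### 10.1 The threshold $\gamma+\nu=-2$

**Proposition 8.** *Let $d\ge3$, $\kappa=1$ and $B=r^\gamma b(\theta)$, with $b$ not a.e. zero. Suppose that $\int b\min(1,s^2\theta^2)\,d\sigma\le Cs^\nu$ for $s\ge1$, where $\nu\in[0,2]$. Suppose also that $-d-2<\gamma<-2-\nu$. Then there are $\phi\in C_c^\infty(\mathbb R^{2d})$ and probability densities with bounded $\mathcal E$ and finite dissipation along which*
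$$\frac{|\langle Q(f),\phi\rangle|}{1+D(f)}\to\infty .$$

So for $\beta\asymp\theta^{-1-\nu}$, the range in case (b) is optimal for (3.5). Taking $\nu=2$ shows that no angular kernel gives (3.5) for $-d-2<\gamma<-4$. The proposition concerns this estimate only, and does not exclude a grazing limit for a weaker notion of solution.

*Proof.* Increasing $\nu$ if necessary, assume $-d<\gamma+\nu<-2$. The bound on $b$ holds for all $s>0$, because $\nu\le2$.

Let $\varrho(x)$ be the uniform probability density on two disjoint closed balls. Let $\chi\in C_c^\infty(\mathbb R^d)$ equal $1$ on one ball and $-1$ on the other. Let $M$ be the standard Gaussian. For $\ell\to0$ put
$$m=|\log\ell|^{-1},\qquad u=\ell^{-(\gamma+\nu)/2},\qquad N(x,v)=\ell^{-d}M\big(v/\ell-u\chi(x)\mathbf e_1\big).$$
Take $f=\varrho(M+mN)$. We omit the harmless normalising factor $(1+m)^{-1}$. The quantity $\mathcal E(f)$ is bounded. Take $\phi=\chi(x)\chi_0(v)v_1$, where $\chi_0$ is a cut-off equal to $1$ on the unit ball.

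Write $F=F_1+F_2+F_3$, where
$$F_1=\varrho\varrho_*(M/2+mN)M_*,\qquad F_3=m^2\varrho\varrho_*NN_*,$$
and $F_2$ is $F_1$ with the particles exchanged. As functionals of $F$, the dissipation is subadditive and the collision integral is linear.

*The terms $F_1$ and $F_2$.* The product $MM_*$ is a collision invariant, and $|\log(F_1'/F_1)|\le C|\log\ell|$. We use the inequality
$$(s-t)\log(s/t)\le(4+|\log(s/t)|)(\sqrt s-\sqrt t)^2 .$$
With $P=\varrho\varrho_*NM_*$, it gives
$$D(F_1)\le C\int(\sqrt{P'}-\sqrt P)^2d\mu\le C\int P\min\big(1,\log^2(P'/P)\big)d\mu .$$
The minimum is at most $C\langle v/\ell\rangle^2\langle v_*\rangle^2\min(1,|h|^2/\ell^2)$. Hence
$$D(F_1)\le C\ell^{-\nu}\int P\langle v/\ell\rangle^2\langle v_*\rangle^2r^{\gamma+\nu}d\eta\le C\ell^{-\nu}.$$
Since $\int F_1r^{\gamma+2}d\eta\le C$, (2.1) shows that $F_1$ contributes $O(\ell^{-\nu/2})$ to $\langle Q(f),\phi\rangle$. The same bounds hold for $F_2$.

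*The term $F_3$.* With $\phi_0=\chi(x)v_1$,
$$\log(F_3'/F_3)=\frac u\ell(\phi_0'+\phi_{0*}'-\phi_0-\phi_{0*}).$$
Rescaling velocities by $\ell$ gives $D(F_3)\asymp m^2u^2\ell^\gamma=m^2\ell^{-\nu}$. The collision integral of $F_3$ against $\phi_0$ is exactly $-(\ell/u)D(F_3)$.

The function $\phi-\phi_0$ is Lipschitz in $v$ and vanishes for $|v|\le1$. Also $\int_{|v|^2+|v_*|^2\ge1}F_3r^{\gamma+2}d\eta\le C$. By (2.1), replacing $\phi_0$ by $\phi$ costs $O(\ell^{-\nu/2})$.

Altogether $1+D(f)\le C\ell^{-\nu}$, and the ratio in the statement is at least $c\,m^2\ell^{(2+\gamma+\nu)/2}-C$. This tends to infinity. ∎

### 10.2 Condition (1.2) cannot be omitted when $\gamma=0$

Take $\kappa=1$ and $B_n=b_\varepsilon$ as in (1.1). Let $f_0$ be the standard Gaussian on $\mathbb R^{2d}$, and put $E_0=\int|v|^2f_0$. With $R=\varepsilon^{-1/2}$, let
$$f_{0,n}=(1-R^{-2})f_0+R^{-2}f_0(x,v-R\mathbf e_1).$$
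These data converge to $f_0$ in $L^1$ and in entropy, and have energy $E_0+1$.

For the solutions constructed in Section 9, (7.1) with $q=4$ bounds the fourth moments by $CR^2$. Hence $\int F_n|h|^4d\mu_n\le C\varepsilon^2R^2\to0$. So $\min(|h|^2,L)$ may be replaced by $|h|^2$ in (4.2), up to an error $o(1)$. Inequality (4.2) was proved without using (1.2).

Suppose a subsequence converged weakly at every time to a Landau H-solution $f$. For $A=r^2$, the Landau collision term is
$$\int F\big(r^2\Pi:\nabla_v^2\phi-2(d-1)z\cdot\nabla_v\phi\big)d\eta .$$
Testing with $\Phi_L(|v|^2)$ and letting $L\to\infty$ shows that $f$ has constant energy $E_0$. Therefore $\liminf_n\int_{|v|^2\ge6L}|v|^2f_n(t)\ge1$ for all $t$ and $L$. Passing to the limit in (4.2) gives, for large $L$,
$$cT\le E_0-\int\Phi_L(|v|^2)f_0+C/L .$$
The right side tends to zero as $L\to\infty$, which is a contradiction.
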